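\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ord}{\operatorname{ord}}
\begin{document}

\title{K\"ahler-Einstein Metrics for six log del Pezzo Surfaces via Norms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Johnson and Koll\'ar [JK] classified the anticanonically embedded quasi
smooth log del Pezzo surfaces in weighted projective 3-spaces. For six of
the families they left questions about tigers and K\"ahler-Einstein metrics
that were taken up by Araujo ([Ar], Theorem 4.1). Her proof intersects a
divisor with auxiliary curves, chosen differently at smooth and at singular
points. Cheltsov, Park and Shramov later computed the global log canonical
thresholds of these surfaces. They also pointed out a shortcut, in the two
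lemmas that close the preliminaries of [CPS1] (arXiv version); see also
([BGN], 5.3). This is the shortest earlier route to Araujo's theorem that we
know. It rests on the multiplicity estimate ([JK], Proposition 11), whose
proof combines intersection theory on weighted projective space, induction
over hyperplane sections, semicontinuity of multiplicity on singular
varieties, and a lower bound for local intersection multiplicities.

This paper gives a proof of Araujo's theorem that needs none of these tools.
To bound the order of vanishing of a polynomial on the cone over the surface,
we multiply its values over the sheets of a coordinate projection. The
product is a weighted homogeneous polynomial, so one of its derivatives is a
nonzero constant, and this gives the bound at all points at once. We compute
no intersection number, blow up no point, and never locate the singular
points of the surface.

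The new ingredient is this argument (Proposition 3.4). The numerical bounds
it gives agree with those of [BGN] and [CPS1], and the idea of splitting off
the curve of lowest degree is taken from [JK], [Ar] and [CPS1]. Norms are
classical, and projections have been used to study singularities of divisors
on Fano hypersurfaces in [Pu], [dFEM] and [ST].

\section{Quasi smooth Surfaces and their Cones}

Give the variables $x,y,z,t$ weights $q_0\le q_1\le q_2\le q_3$, any three of
them relatively prime. The word \emph{homogeneous} always refers to these
weights. Let $X=X_d\subset\PP(q_0,q_1,q_2,q_3)$ be the surface defined by a
homogeneous polynomial $f$ of degree $d$, and put
$$
V=(f=0)\setminus\{0\}\subset\C^4 .
$$
We assume that $X$ is \emph{quasi smooth}: $df$ vanishes nowhere on $V$. We
also assume that $X$ is \emph{anticanonically embedded}: it contains no
singular line of the ambient space, and $d=q_0+q_1+q_2+q_3-1$. Then $X$ has
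quotient singularities and $\OO_X(-K_X)\cong\OO_X(1)$.

The polynomial $f$ is irreducible, since $df$ would vanish on the common
zeros of two factors. Quasi smoothness at the coordinate points gives:

\paragraph{Condition 2.1} {\it For each variable $v$, the polynomial $f$
contains a monomial $v^k$, or a monomial $v^kv'$ with $v'$ another
variable.} $\Box$

\bigskip

By ([Fle], 7.1), $H^1(X,\OO_X)=0$, and every section of $\OO_X(m)$ is given
by a homogeneous polynomial of degree $m$. The first fact implies that
numerically equivalent $\Q$-divisors on $X$ are $\Q$-linearly equivalent.
Hence:

\paragraph{Fact 2.2} {\it If $D\equiv-K_X$ is an effective $\Q$-divisor, then
$mD$ is cut out on $X$ by a homogeneous polynomial $g$ of degree $m$, not
divisible by $f$, for some $m>0$.} $\Box$

\section{Tigers, K\"ahler-Einstein Metrics and Norms}

Our terminology for pairs is that of [KM]. Following [KMcK], an effective
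$\Q$-divisor $D\equiv-K_X$ is called a \emph{tiger} when $(X,D)$ fails to be
klt. K\"ahler-Einstein metrics are meant in the orbifold sense, and we obtain
them from the usual criterion.

\paragraph{Theorem 3.1} ([Na], [DK]) {\it A log del Pezzo surface $X$ carries
a K\"ahler-Einstein metric whenever there is a constant $c>2/3$ such that
$(X,cD)$ is klt for all effective $\Q$-divisors $D\equiv-K_X$.} $\Box$

\subsection{Passing to the Cone}

For a nonzero holomorphic germ $g$ at a point $p$ of a complex manifold, let
$\ord_p g$ be its order of vanishing, and let
$$
\lambda_p(g)=\inf\{\lambda>0 : |g|^{-2/\lambda}\text{ is integrable near }p\}
$$
be the reciprocal of its log canonical threshold. For a polynomial $g$ and
$p\in V$, both symbols refer to the restriction of $g$ to the manifold $V$.

\paragraph{Facts 3.2} {\it
\begin{enumerate}
\item[(1)] $\lambda_p(g)\le\ord_pg$ {\rm([Kol], 8.10)}.
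\item[(2)] $\lambda_p(gh)\le\lambda_p(g)+\lambda_p(h)$
{\rm(H\"older's inequality)}.
\item[(3)] If $u,v$ are part of a coordinate system centered at $p$ and
$k\ge2$, then $\lambda_p(u^2+v^k)=2k/(k+2)$ {\rm([Kol], 8.15)}. $\Box$
\end{enumerate}}

\paragraph{Lemma 3.3} {\it Let $D$, $m$ and $g$ be as in Fact 2.2, and let
$c>0$. If $\lambda_p(g)<m/c$ for all $p\in V$, then $(X,cD)$ is klt.}

\bigskip

\noindent Proof. Let $S\subset V$ be the smooth surface where one of the
variables equals $1$. The map $S\to X$ is an orbifold chart: it is finite
onto its image and unramified in codimension one. By ([KM], 5.20), it is
enough to show that $(S,\frac cm(g=0))$ is klt for each such $S$. This is
equivalent to the local integrability of $|g|^{-2c/m}$ on $S$
([Kol], 3.20). The weighted action $\C^*\times S\to V$,
$(\tau,s)\mapsto\tau\cdot s$, is a local biholomorphism, and
$g(\tau\cdot s)=\tau^mg(s)$. So integrability on $S$ follows from
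integrability on $V$. $\Box$

\subsection{The Norm}

For any polynomial $h$ we write $h_0=h(0,y,z,t)$.

\paragraph{Proposition 3.4} {\it Let $w$ be one of $y,z,t$, and assume that
$f$ contains the monomial $w^n$. Let $h$ be homogeneous of degree $m$, and
let $p\in V$.
\begin{enumerate}
\item[(1)] If $f\nmid h$, then $\ord_ph\le nm/q_0$.
\item[(2)] If $f_0$ is irreducible and $f_0\nmid h_0$, then
$\ord_ph\le nm/q$, where $q$ is the smaller weight of the two variables other
than $x$ and $w$.
\end{enumerate}}

\noindent Proof. Write $u\in\C^3$ for the variables other than $w$. By
homogeneity we may take $f$ monic of degree $n$ in $w$. Let $w_1,\dots,w_n$
be the roots of $f(u,\cdot)$, listed with multiplicity, and form the norm
$$
N(u)=\prod_{i=1}^n h(u,w_i).
$$
This is the resultant of $f$ and $h$ with respect to $w$. It is a homogeneous
polynomial in $u$ of degree $nm$.

In case (1), $f$ and $h$ are coprime, so $N\ne0$. In case (2), $f_0$ and
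$h_0$ are coprime, so their resultant $N|_{x=0}$ is nonzero. Thus $N$
contains a monomial $u^\alpha$, which in case (2) does not involve $x$. Its
ordinary degree $|\alpha|$ is at most $nm/q_0$ in case (1), and at most
$nm/q$ in case (2). The derivative $\partial^\alpha N$ is nonzero and
homogeneous of degree $0$, so it is a nonzero constant. Therefore
\begin{equation}
N\text{ vanishes to order at most }|\alpha|\text{ at every point of }\C^3.
\tag{$*$}
\end{equation}

Now write $p=(u_*,w_*)$ and $k=\ord_ph$, and let $r$ be the multiplicity of
$w_*$ as a root of $f(u_*,\cdot)$. As $\delta=|u-u_*|$ tends to $0$, all the
roots $w_i$ stay bounded, and exactly $r$ of them tend to $w_*$. For each of
these $r$ roots,
$$
|w_i-w_*|^r=O\big(|f(u_*,w_i)|\big)
=O\big(|f(u_*,w_i)-f(u,w_i)|\big)=O(\delta).
$$
The point $(u,w_i)\in V$ is then within $O(\delta^{1/r})$ of $p$, so
$h(u,w_i)=O(\delta^{k/r})$. Multiplying these $r$ factors by the other,
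bounded, factors gives $N(u)=O(\delta^k)$. By $(*)$, $k\le|\alpha|$. $\Box$

\section{The Six Families}

\paragraph{Theorem 4.1} ([Ar]) {\it Let $X$ be any anticanonically embedded
quasi smooth surface of one of the following types:
\begin{enumerate}
\item[(1)] $X_{36}\subset\PP(3,5,11,18)$;
\item[(2)] $X_{28}\subset\PP(3,5,7,14)$;
\item[(3)] $X_{25}\subset\PP(3,5,7,11)$;
\item[(4)] $X_{18}\subset\PP(2,3,5,9)$;
\item[(5)] $X_{15}\subset\PP(1,3,5,7)$, with $yzt$ occurring in its equation;
\item[(6)] $X_{10}\subset\PP(1,2,3,5)$.
\end{enumerate}
Then $X$ admits a K\"ahler-Einstein metric. In cases (1)--(4) it has no
tiger.}

\paragraph{Remarks}

\noindent (i) We prove more precisely that $(X,cD)$ is klt for every
effective $\Q$-divisor $D\equiv-K_X$, provided that $0<c<7/5$ in cases
(1)--(4), and $0<c<7/10$ in cases (5) and (6). The exact thresholds are in
[CPS1].

\noindent (ii) Without the monomial $yzt$, Theorem 3.1 does not apply to
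$X_{15}$ [Ar]. The metric was shown to exist in that case too in [CPS2], by
means of the $\delta$-invariant. We do not reprove that result.

\bigskip

\noindent Proof. Let $g$ be homogeneous of degree $m$ with $f\nmid g$, and
let $p\in V$. We claim that
\begin{equation}
\lambda_p(g)\le\tfrac57\,m\ \text{ in cases (1)--(4)},\qquad
\lambda_p(g)\le\tfrac{10}7\,m\ \text{ in cases (5), (6)}.
\tag{$**$}
\end{equation}
By Fact 2.2 and Lemma 3.3, this gives Remark (i). Since $7/5>1$ and
$7/10>2/3$, the theorem then follows from Theorem 3.1.

\medskip

\noindent\emph{Cases (1) and (2).} Condition 2.1 forces $f$ to contain $t^2$.
By (3.2.1) and (3.4.1), $\lambda_p(g)\le 2m/3<5m/7$.

\medskip

\noindent\emph{Cases (3)--(6).} In cases (4) and (6), $f$ again contains
$t^2$, and we first complete the square in $t$. We then list the monomials of
degree $d$ in $y,z,t$ and rescale. This puts $f_0$ in the form below, with
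$b\in\C$. Each monomial shown with coefficient $1$ is forced by
Condition 2.1, except for $yzt$, which is present by hypothesis. The last two
columns give the data for Proposition 3.4.
$$
\begin{array}{c|c|l|c|c}
\text{case}&\text{weights}&f_0&w^n&n/q\\ \hline
(3)&3,5,7,11& y^5+z^2t          &y^5&5/7\\
(4)&2,3,5,9 & t^2+yz^3+by^6     &t^2&2/3\\
(5)&1,3,5,7 & y^5+z^3+yzt       &y^5&1\\
(6)&1,2,3,5 & t^2+y^5+by^2z^2   &t^2&1
\end{array}
$$
Each $f_0$ is irreducible. In (3) and (5) it has degree one in $t$, with
coprime coefficients. In (4) and (6), $t^2-f_0$ is a polynomial in $y,z$ of
odd degree in one of the variables, and so is not a square.

Next we check that $\lambda_p(x)\le10/7$. If $x(p)\ne0$ or $df_0(p)\ne0$,
then $\ord_px\le1$ and (3.2.1) applies. Otherwise write $f=f_0+xf_1$. Quasi
smoothness gives $f_1(p)\ne0$, so $y,z,t$ are local coordinates on $V$ at
$p$, and $x=-f_0/f_1$ on $V$. Thus $\lambda_p(x)=\lambda_p(f_0)$. The
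equations $f_0=df_0=0$ leave only the following possibilities for $p$, and in
each of them $f_0=u^2+v^k$ in suitable local coordinates:
\begin{enumerate}
\item[(3)] $y=z=0$, $t\ne0$. Here $k=5$.
\item[(4)] $z=t=0$, $y\ne0$, which requires $b=0$. Here $k=3$.
\item[(5)] $y=z=0$, $t\ne0$. Here $k=2$, by the Morse lemma with parameter
$t$.
\item[(6)] $y=t=0$, $z\ne0$. Here $k=2$ if $b\ne0$, and $k=5$ if $b=0$.
\end{enumerate}
Since $k\le5$ throughout, (3.2.3) gives $\lambda_p(x)\le10/7$.

Finally, write $g\equiv x^ah\pmod f$, with $h$ homogeneous of degree $m-aq_0$
and $a\ge0$ as large as possible. Then $h\notin(f,x)$, that is,
$f_0\nmid h_0$. By (3.2.1), (3.2.2) and (3.4.2),
$$
\lambda_p(g)\ \le\ \frac{10}{7}\,a+\frac nq\,(m-aq_0)
\ \le\ m\cdot\max\Big\{\frac{10}{7q_0},\ \frac nq\Big\}.
$$
The maximum equals $5/7$ in cases (3) and (4), and $10/7$ in cases (5) and
(6). This proves $(**)$. $\Box$

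\begin{thebibliography}{KMcK}

\bibitem[Ar]{Ar} C. Araujo, \emph{K\"ahler-Einstein metrics for some
quasi-smooth log del Pezzo surfaces}, Trans. Amer. Math. Soc. 354 (2002),
4303--4312.

\bibitem[BGN]{BGN} C. P. Boyer, K. Galicki and M. Nakamaye, \emph{On the
geometry of Sasakian-Einstein 5-manifolds}, Math. Ann. 325 (2003), 485--524.

\bibitem[CPS1]{CPS1} I. Cheltsov, J. Park and C. Shramov, \emph{Exceptional
del Pezzo hypersurfaces}, J. Geom. Anal. 20 (2010), 787--816;
arXiv:0810.2704.

\bibitem[CPS2]{CPS2} I. Cheltsov, J. Park and C. Shramov, \emph{Delta
invariants of singular del Pezzo surfaces}, arXiv:1809.09221.

\bibitem[dFEM]{dFEM} T. de Fernex, L. Ein and M. Musta\c t\u a, \emph{Bounds
for log canonical thresholds with applications to birational rigidity},
arXiv:math/0212211.

\bibitem[DK]{DK} J.-P. Demailly and J. Koll\'ar, \emph{Semi-continuity of
complex singularity exponents and K\"ahler-Einstein metrics on Fano
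orbifolds}, Ann. Sci. \'Ecole Norm. Sup. (4) 34 (2001), 525--556.

\bibitem[Fle]{Fle} A. R. Iano-Fletcher, \emph{Working with weighted complete
intersections}, in: Explicit birational geometry of 3-folds, Cambridge Univ.
Press, 2000, 101--173.

\bibitem[JK]{JK} J. M. Johnson and J. Koll\'ar, \emph{K\"ahler-Einstein
metrics on log del Pezzo surfaces in weighted projective 3-spaces}, Ann. Inst.
Fourier 51 (2001), 69--79.

\bibitem[KMcK]{KMcK} S. Keel and J. McKernan, \emph{Rational curves on
quasi-projective surfaces}, Mem. Amer. Math. Soc. 140 (1999), no. 669.

\bibitem[Kol]{Kol} J. Koll\'ar, \emph{Singularities of pairs}, in: Algebraic
geometry, Santa Cruz 1995, Proc. Sympos. Pure Math. 62, Part 1, Amer. Math.
Soc., 1997, 221--287.

\bibitem[KM]{KM} J. Koll\'ar and S. Mori, \emph{Birational geometry of
algebraic varieties}, Cambridge Univ. Press, 1998.

\bibitem[Na]{Na} A. M. Nadel, \emph{Multiplier ideal sheaves and
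K\"ahler-Einstein metrics of positive scalar curvature}, Ann. of Math. 132
(1990), 549--596.

\bibitem[Pu]{Pu} A. V. Pukhlikov, \emph{Birationally rigid Fano
hypersurfaces}, arXiv:math/0201302.

\bibitem[ST]{ST} T. Sano and L. Tasin, \emph{On K-stability of Fano weighted
hypersurfaces}, arXiv:2111.15209.

\end{thebibliography}

\end{document}
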